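\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uR}{\underline{R}}

\begin{document}

\title{\textbf{Status, Dissent, and Herds:\\ When Social Learning Can Be Efficient}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents choose in sequence, each seeing a private signal and all earlier choices. We determine the signal distributions for which some strategy profile keeps the expected number of wrong choices finite. With two states and symmetric signals, the condition is $\int_0^1\log(1/F(q))\,dq<\infty$, where $F$ is the distribution of private beliefs. We obtain the condition for any finite number of states and without symmetry. Earlier results cover two states and polynomial tails, which excludes Gaussian signals. Our profile is the equilibrium play of agents who put some weight, however small, on being taken for an expert. With bounded or symmetric signals, these agents come within a constant factor of the fewest possible mistakes at every horizon.
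\end{abstract}

\section{Introduction}

Physicians choosing a treatment, analysts rating a firm, and users passing on a story all learn from what others did before them. Imitation is often sensible for the individual, but it hides her own information from those who follow. A group can therefore settle on the wrong choice for good \citep{banerjee,bhw}. Arbitrarily strong signals rule this out when there are two states \citep{ss}, but the correction may come very late.

\citet{rv} call learning \emph{efficient} if the expected total number of wrong choices is finite. With two states and symmetric signals, equilibrium learning is efficient if and only if
\begin{equation}\label{eq:rv}
\int_0^1\frac{dq}{F(q)}<\infty,
\end{equation}
where $F$ is the distribution function of private beliefs. This fails for uniform beliefs and for Gaussian signals. One possible cause is that agents ignore the value of their choices to others. Another is that choices are too coarse to convey enough information, however they are made. To separate the two, one must know \emph{for which signals any strategy profile at all achieves efficient learning}. Such profiles were known for two states and symmetric signals with polynomial tails \citep{rvwp,arieli,bhj}. To our knowledge, the general question has remained open.

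In this paper, we answer it using the ability motive of \citet{sd}. In their model of news sharing, able senders can tell true stories from false ones. Sharing a surprising story that survives a fact check therefore earns status. Less able senders imitate, and the status falls as imitation rises. We give the same motive to agents who may be caught in a herd. There, the surprising act is to dissent, and a correct dissent earns status in inverse proportion to its frequency. Dissent becomes rare as the herd becomes credible, but it continues at a rate that is sufficient for fast learning.

Our main results hold for any finite number of states.
\begin{itemize}
\item \emph{Efficient learning is feasible} if and only if an integral test holds for every ordered pair of states. With two states and symmetric signals, the test is
\begin{equation}\label{eq:log}
\int_0^1\log\frac1{F(q)}\,dq<\infty .
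\end{equation}
Gaussian signals pass it, and some unbounded signals fail it.
\item \emph{Image concerns achieve efficient learning whenever it is feasible}, for every positive weight on image.
\item \emph{When efficient learning is infeasible}, we find the order of the smallest expected number of mistakes for all bounded and all symmetric signals. Image concerns attain this order too.
\end{itemize}
The test and the optimal order are statements about the canonical model. Image concerns enter their proofs only as the source of the strategy profile.

\paragraph{Literature:}
The closest work concerns the efficiency of sequential learning. \citet{rvwp} construct efficient cutoff strategies for uniform beliefs. \citet{arieli} show that agents who mildly underrate their predecessors learn efficiently when signals are symmetric and $F(q)=\Theta(q^\alpha)$. \citet{bhj} note that a planner could dictate this behavior. For the same signals, they prove that disclosure and a finite budget of offered subsidies cannot restore efficiency, while unlimited offers can do so with arbitrarily small expected payments. We replace these sufficient conditions by one that is necessary and sufficient, and we extend the result on payments to every two-state environment in which it can hold.

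For symmetric binary signals, \citet{peres} let some agents follow their signals mechanically. They show that the best such scheme has error of order $1/t$, and they find the constant. We obtain only the order, but for all bounded signals and any number of states, and against all strategy profiles. \citet{sst} study a discounted planner and decentralize her contrarian policy with transfers.

A second literature studies reputation for ability. It can cause herding when agents do not know their ability \citep{scharfstein,osa} and contrarian behavior when they do \citep{avery,levy}. Our status payoff has the form of a prize shared among correct forecasters \citep{laster,osb}, and \citet{mann} show that rewarding correct minorities can improve collective predictions. Our contribution here is the comparison of the resulting speed of learning with the best possible one.

Our proofs borrow several ideas. The program in Proposition~\ref{prop:eq} is a variant of that of \citet{eg}. Charging mistakes to information gained is in the spirit of \citet{lr} and \citet{russo}. Following the path of an unbroken herd is a device of \citet{hmt} and \citet{rv}.

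\section{Model}

\paragraph{Players.}
Agents $t=1,2,\dots$ move in order. Agent $t$ observes $a_1,\dots,a_{t-1}$ and chooses $a_t\in\Omega=\{1,\dots,K\}$, where $K\ge2$. An audience observes the choices and judges each agent's ability.

\paragraph{State of the World.}
The state $\omega\in\Omega$ has a prior $\pi^1$ with full support. A choice $a_t\ne\omega$ is a \emph{mistake}. The public belief before agent $t$ moves is $\pi^t$, and $\eps_t=1-\max_a\pi^t_a$ is the remaining doubt. We often omit the date.

\paragraph{Signals and Player Types.}
Independently of everything else, each agent has high ability with probability $\lambda\in[0,1)$, in which case she learns $\omega$. Otherwise she has low ability and observes a signal with law $F_\omega$ and density $f_\omega$. Types and signals are private, and signals are independent given $\omega$. The laws $F_1,\dots,F_K$ are distinct and mutually absolutely continuous. Let
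\[
\eta=\min_{i\ne j}\int(f_j-f_i)^+\in(0,1).
\]
Signals are \emph{bounded} if all ratios $f_i/f_j$ are bounded. They are \emph{symmetric} if any two of the laws can be interchanged by relabeling signals. The case $\lambda=0$ is the canonical environment.

\paragraph{Social Image.}
At a given history, let $P_\omega(a)$ be the probability that the current agent chooses $a$ in state $\omega$, and let $x_a=P_a(a)$ be her \emph{accuracy} in state $a$. The audience verifies the state but does not reveal it to later agents. An agent's \emph{status} is the audience's posterior that she has high ability, divided by the prior $\lambda$. If high types choose $\omega$ and mistakes are attributed to low types, this posterior is $\lambda/x_a$ after a correct choice $a$ and zero after a mistake. The agent's payoff is then
\begin{equation}\label{eq:payoff}
(1-\mu)\,\one\{a=\omega\}+\mu\,\frac{\one\{a=\omega\}}{x_a},
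\end{equation}
where $\mu\in(0,1]$ is the weight on image. We use \eqref{eq:payoff} also in the limiting case $\lambda=0$, with $1/0=\infty$.

\paragraph{Equilibrium.}
We study Perfect Bayesian Equilibria in which high types choose $\omega$ and mistakes are attributed to low types. Thus every type maximizes the expectation of \eqref{eq:payoff}, taking $x$ as given, and $x$ is generated by these choices. By mutual absolute continuity, a public belief either has full support or is degenerate. In the latter case, all remaining agents choose the known state.

\paragraph{Measuring Learning.}
Let $L_T=\sum_{t\le T}\Pb[a_t\ne\omega]$. Learning is efficient if $L_\infty<\infty$. For $\lambda=0$, let $L_T^*$ be the infimum of $L_T$ over all strategy profiles, regardless of incentives. Profiles may depend on $T$ and may use private and common randomization. They include everything that a planner who observes only choices can induce through disclosure and transfers.

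\section{Dissenting to Signal Ability}\label{sec:ability}

\subsection{Equilibrium}

The more often a choice is made when it is correct, the less status it brings. This congestion pins down the equilibrium accuracies.

\begin{prop}[Ability Signaling]\label{prop:eq}
An equilibrium exists. At a belief $\pi$ with full support, a decision rule is consistent with equilibrium if and only if its accuracy vector maximizes
\[
\sum_a\pi_a\big[(1-\mu)x_a+\mu\log x_a\big]
\]
among the accuracy vectors of all decision rules. The maximizer is unique. For all $a,b\in\Omega$,
\begin{equation}\label{eq:basic}
x_a\ge\mu\pi_a\qquad\text{and}\qquad \pi_bP_b(a)\le\pi_a .
\end{equation}
The probability of a mistake is at most $2\eps$.
\end{prop}

The first inequality in \eqref{eq:basic} says that no choice dies out while its state remains possible. The second says that dissent in favor of an unlikely state is rare.

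\subsection{The Speed of Learning}

Suppose the herd favors state $i$. If an agent is to dissent with probability $p$ in state $j$, she must also dissent in state $i$ with probability at least
\[
R_{ij}(p)=\min\Big\{\int\phi f_i:\ 0\le\phi\le1,\ \int\phi f_j\ge p\Big\}.
\]
This is the Neyman--Pearson trade-off. For $T\ge1$, define
\[
R(p)=\max_{i\ne j}R_{ij}(p)\qquad\text{and}\qquad G(T)=\sum_{1\le t\le T}R(1/t).
\]

\begin{prop}\label{prop:upper}
There is a constant $C$, depending only on $K$, $\mu$ and $\eta$, such that for every $\lambda\in[0,1)$, every equilibrium and every $T$,
\[
L_T\le C\,G\big(\min\{T,1/\lambda\}\big)\qquad\text{and}\qquad\Pb[a_T\ne\omega]\le C/T .
\]
\end{prop}

Intuitively, a wrong herd that is challenged with probability $x$ per period goes unchallenged for about $1/x$ periods. The status $1/x$ of a correct dissent is therefore comparable to its social value. A wrong herd of age $t$ is then challenged at a rate of about $1/t$, which costs about $R(1/t)$ mistakes per period when the herd is right. Since $C$ does not depend on $\lambda$, the result does not rest on the knowledge of the high types. Low types who try to pass for them supply the information.

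\subsection{Welfare}

Expected status equals one in every state, so welfare depends only on mistakes. We now set $\lambda=0$ and compare equilibrium with all strategy profiles. Let $H_{ij}(y)=F_j(\{f_i\le yf_j\})$ be the distribution function of $f_i/f_j$ in state $j$.

\begin{prop}[Efficient Learning]\label{prop:eff}
Let $\lambda=0$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Some strategy profile achieves efficient learning.
\item For every $\mu\in(0,1]$, every equilibrium achieves efficient learning.
\item $\sum_{t\ge1}R(1/t)<\infty$.
\item $\int_0^1\log\big(1/H_{ij}(y)\big)\,dy<\infty$ for all $i\ne j$.
\end{enumerate}
For $K=2$, let $F$ be the distribution function of $f_1/(f_1+f_2)$ under $(F_1+F_2)/2$. If signals are symmetric, (iv) is equivalent to \eqref{eq:log}.
\end{prop}

For Gaussian signals with distinct means and a common variance, $\log(f_i/f_j)$ is normal, so the integrand in (iv) is $O(1+\log^2y)$. Learning is then efficient for any number of states.

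When the test fails, the expected number of mistakes grows without bound under every profile. The next result gives its minimal growth.

\begin{prop}\label{prop:lower}
Let $\lambda=0$, fix $i\ne j$, and put $\uR=\min\{R_{ij},R_{ji}\}$. For every $T$,
\[
L_T^*\ \ge\ \tfrac15\min\{\pi^1_i,\pi^1_j\}\,\uR(\tfrac12)\sum_{t\le T}\uR(1/t).
\]
\end{prop}

Call signals \emph{balanced} if, for some constant $B$, we have $R_{ij}\le BR_{ji}$ for all $i\ne j$. Symmetric signals are balanced. So are bounded signals, since $f_j\le Bf_i$ implies $p/B\le R_{ij}(p)\le p$.

\begin{corollary}\label{cor:order}
Let $\lambda=0$, and suppose that signals are balanced or that efficient learning is feasible. There are constants $c,C>0$ such that, in every equilibrium and for all $T$,
\[
c\,G(T)\le L_T^*\le L_T\le C\,G(T).
\]
\end{corollary}

For balanced signals, the lower bound follows by summing Proposition~\ref{prop:lower} over pairs. If efficient learning is feasible, it follows because $G$ is bounded and $L_T^*\ge L_1^*>0$.

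With bounded signals, the optimal order is thus $\log T$, and no profile has error $o(1/t)$. Intermediate orders also occur. Take two states and symmetric signals with $F(q)=\exp(-q^{-\gamma})$ near zero. By \eqref{eq:quantile} and \eqref{eq:FH} in the Appendix, $R(p)$ is of order $p(\log(1/p))^{-1/\gamma}$ as $p\to0$. Hence both $L_T^*$ and the equilibrium $L_T$ are bounded if $\gamma<1$, of order $\log\log T$ if $\gamma=1$, and of order $(\log T)^{1-1/\gamma}$ if $\gamma>1$. All of these signals are unbounded.

\section{Signaling Ability without Verification}\label{sec:noverify}

\subsection{Equilibrium}

So far, the audience verifies the state, and the value $\mu/\lambda$ of being recognized as a high type grows as high types become scarce. With two states, we can drop both features.

Let $K=2$, and suppose the audience judges an agent from the history and her choice alone. Its posterior after choice $a$ is $\lambda\pi_a/P(a)$, where $P(a)=\sum_\omega\pi_\omega P_\omega(a)$. Suppose the agent puts a fixed weight $\nu>0$ on the logarithm of this posterior. Up to a constant, her payoff is
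\begin{equation}\label{eq:payoff2}
\one\{a=\omega\}+b_a,\qquad\text{where } b_a=\nu\log\frac{\pi_a}{P(a)} .
\end{equation}
Again we use this formula also when $\lambda=0$, and we study equilibria in which high types choose $\omega$.

\begin{prop}\label{prop:noverify}
Let $K=2$ and let payoffs be given by \eqref{eq:payoff2}. An equilibrium exists, and every equilibrium satisfies the bounds of Proposition~\ref{prop:upper} with a constant that depends only on $\nu$ and $\eta$.
\end{prop}

Consequently, Proposition~\ref{prop:eff} and Corollary~\ref{cor:order} hold for these equilibria as well.

\subsection{Subsidies}

The reward $b_a$ does not depend on the state, so a planner can reproduce it with money. As in \citet{bhj}, suppose that agents have no image concerns and see the whole history. The planner may offer each agent a subsidy smaller than one for one of the two choices, as a function of the date and the public belief.

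\begin{corollary}\label{cor:subsidy}
Let $K=2$ and $\lambda=0$. If condition (iv) of Proposition~\ref{prop:eff} holds, then for every $\xi>0$ some subsidy scheme has an equilibrium with efficient learning and expected total payments below $\xi$. If (iv) fails, no scheme yields efficient learning.
\end{corollary}

\section{Discussion}

Conditions \eqref{eq:rv} and \eqref{eq:log} divide symmetric two-state environments into three classes. If $1/F$ is integrable, standard agents learn efficiently. If only $\log(1/F)$ is integrable, the failure of efficient learning is due to incentives, and any weight on looking able removes it. If neither is integrable, choices carry too little information, and no change in incentives can make learning efficient.

Two limits of the analysis should be noted. First, we determine orders of growth but not the best constants, and our upper bound deteriorates as the weight on image vanishes. Second, if signals are unbalanced and also fail the integral test, the bounds in Propositions~\ref{prop:upper} and~\ref{prop:lower} may differ in order. In that case we show that $L_T^*$ is $O(\log T)$ and that no profile is efficient, but we do not determine the exact order.

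\appendix
\section{Mathematical Appendix}

A \emph{test} is a measurable function $\phi$ of the signal with values in $[0,1]$. Let
\[
D_{ij}(q)=\max\Big\{\int\phi f_j:\ \int\phi f_i\le q\Big\}.
\]
This function is concave and satisfies $D_{ij}(q)\ge q$. By mutual absolute continuity, it is an increasing bijection of $[0,1]$, and its inverse is $R_{ij}$. Hence $R_{ij}(r)/r$ is nondecreasing on $(0,1]$ with values in $(0,1]$. The same is true for $\uR$. Let $\tilde R$ be either $R_{ij}$ or $\uR$. Considering $r\le p$ and $r>p$ separately gives
\begin{equation}\label{eq:young}
p\,\tilde R(r)/r\le\tilde R(p)+r .
\end{equation}

We treat a high type's knowledge of $\omega$ as an additional signal realization. Let $\hat f_\omega$ and $\hat D_{ij}$ refer to this enlarged signal, and let $\hat D=\min_{i\ne j}\hat D_{ij}$. Each $\hat D_{ij}$ is concave and nondecreasing, and
\begin{equation}\label{eq:hat}
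\int(\hat f_j-\hat f_i)^+\ge\eta,\qquad \hat D_{ij}\ge\lambda+(1-\lambda)D_{ij}\ge\max\{\lambda,D_{ij}\}.
\end{equation}

At a given history, put
\[
\Delta_{ij}=\sum_a\frac{(P_i(a)-P_j(a))^2}{P_i(a)+P_j(a)},
\]
with $0/0=0$. By the Cauchy--Schwarz inequality, every $A\subseteq\Omega$ satisfies
\begin{equation}\label{eq:cs}
\Delta_{ij}\ge\frac{(P_j(A)-P_i(A))^2}{P_j(A)+P_i(A)},\qquad\text{so } \Delta_{ij}\ge \frac{P_j(A)}6\ \text{ if } P_j(A)\ge2P_i(A).
\end{equation}

\subsection{Proof of Proposition \ref{prop:eq}}

In equilibrium, every $x_a$ is positive. This is clear if $\lambda>0$. If $\lambda=0$ and some choices had zero accuracy, every agent would select one of them, so one of them would have positive accuracy.

Given positive accuracies, put $z_a=\pi_a(1-\mu+\mu/x_a)$. After signal $s$, the expected payoff from $a$ is proportional to $z_a\hat f_a(s)$. A rule is therefore consistent with equilibrium exactly when it almost surely selects a maximizer of $z_a\hat f_a(s)$. For a high type, the only maximizer is $\omega$. Any rule $(\phi'_a)_a$ with accuracies $x'$ has $\sum_az_ax'_a=\int\sum_a\phi'_az_a\hat f_a$. So the equilibrium condition is that $\sum_az_ax'_a\le\sum_az_ax_a$ for all feasible $x'$.

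The feasible accuracy vectors form a convex set that contains $(1/K,\dots,1/K)$. It is compact, because the set of rules is weak$^*$ compact. The objective in the proposition is strictly concave on positive vectors, with gradient $z$, and tends to $-\infty$ as any coordinate tends to zero. It thus has a unique maximizer, and its first-order condition is the equilibrium condition. Selecting such a rule at each history gives an equilibrium.

Integrating $z_b\hat f_b\le z_a\hat f_a$ over the event that $a$ is chosen, and using the definition of $z_a$, we get
\begin{equation}\label{eq:z}
z_bP_b(a)\le z_ax_a,\qquad \mu\pi_a\le z_ax_a\le\pi_a .
\end{equation}
Moreover,
\begin{equation}\label{eq:W}
\pi_a\le z_a\le W\equiv\int\max_bz_b\hat f_b=\sum_bz_bx_b\le1 .
\end{equation}
These imply \eqref{eq:basic}. If $i$ is a most likely state, the probability of a mistake is at most $\eps+\sum_{a\ne i}\pi_iP_i(a)\le2\eps$. \qed

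\subsection{Proof of Proposition \ref{prop:upper}}

Say that play at a belief with full support is \emph{$c$-informative} if there are a most likely state $i$ and a state $j\ne i$ such that
\[
\pi_j\ge c\,\eps\qquad\text{and}\qquad\Delta_{ij}\ge c\,\hat D_{ij}(\pi_j).
\]

\begin{lem}\label{lem:info}
Equilibrium play is $c$-informative for some $c>0$ that depends only on $K$, $\mu$ and $\eta$.
\end{lem}

\begin{proof}
Let $i$ be a most likely state, so that $z_i\ge\pi_i\ge1/K$ and $x_i\ge\mu/K$.

\emph{Step 1: there are $c_1=c_1(K,\mu,\eta)>0$ and $j\ne i$ with $\pi_j\ge c_1\eps$ and $\Delta_{ij}\ge c_1\eps$.} Pick $k\ne i$ with $\pi_k\ge\eps/K$.

Suppose that $z_i>(1+\eta/2)z_k$. By \eqref{eq:z}, $P_i(k)\le x_k/(1+\eta/2)$, so $x_k-P_i(k)\ge\eta x_k/3$. Hence $\Delta_{ik}\ge\eta^2x_k/18\ge\eta^2\mu\pi_k/18$, and we take $j=k$.

Suppose instead that $z_i\le(1+\eta/2)z_k$. By \eqref{eq:hat} and \eqref{eq:W},
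\[
\sum_{a\ne i}\big(z_ax_a-z_iP_i(a)\big)=W-z_i\ge\int(z_k\hat f_k-z_i\hat f_i)^+\ge\frac{\eta z_k}2\ge\frac{\eta}{3K}.
\]
So some $j\ne i$ has $z_jx_j-z_iP_i(j)\ge\theta\equiv\eta/(3K^2)$. In particular, $\pi_j\ge\theta$ by \eqref{eq:z}. Let $\tau=\max_a|P_i(a)-P_j(a)|$. From $z_jP_j(i)\le z_ix_i$ we obtain $(z_j-z_i)x_i\le z_j(x_i-P_j(i))\le\tau$. Therefore
\[
\theta\le(z_j-z_i)x_j+z_i\big(x_j-P_i(j)\big)\le K\tau/\mu+\tau\le2K\tau/\mu .
\]
Thus $\Delta_{ij}\ge\tau^2/2\ge\theta^2\mu^2/(8K^2)$. As $\eps\le1$, this completes Step 1.

\emph{Step 2: comparison with $\hat D_{ij}$.} Let $N=\Omega\setminus\{i\}$. By \eqref{eq:basic}, $P_i(N)\le K\eps$. By \eqref{eq:cs} and Step 1,
\[
P_j(N)\le2P_i(N)+6\Delta_{ij}\le(2K/c_1+6)\,\Delta_{ij}.
\]
Choice $i$ is not made where $z_j\hat f_j>z_i\hat f_i$. Hence every test $\phi$ satisfies
\[
z_j\int\phi\hat f_j-z_i\int\phi\hat f_i\le\int(z_j\hat f_j-z_i\hat f_i)^+\le z_jP_j(N).
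\]
We have $z_i\le1$ and $\pi_j/z_j\le x_j/\mu\le P_j(N)/\mu$. It follows that
\[
\hat D_{ij}(\pi_j)\le P_j(N)+\frac{z_i\pi_j}{z_j}\le\frac2\mu P_j(N)\le\frac2\mu\Big(\frac{2K}{c_1}+6\Big)\Delta_{ij}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:count}
Suppose that, from date $t$ on, play is $c$-informative whenever the belief is not degenerate. There is $C_1=C_1(K,c)$ such that, for all $T$,
\[
\sum_{s=t}^{t+T-1}\E\eps_s\le C_1\sum_{k\ge0}2^{-k}\min\Big\{T,\ \frac{\min\{1,2^k\E\eps_t\}}{\hat D(2^{-k})}\Big\}.
\]
\end{lem}

\begin{proof}
Fix $i\ne j$ and $r=2^{-k}$. Let $g(\pi)=\pi_i\pi_j/(r\pi_i+\pi_j)$, with $g=0$ at degenerate beliefs. Then $0\le g\le\min\{\pi_i,\pi_j/r\}\le\min\{1,\eps/r\}$. At a belief with full support, put $\alpha=r\pi_i/(r\pi_i+\pi_j)$, so that $g=\pi_i(1-\alpha)$. By Bayes' rule, the expected value of $g$ in the next period is
\[
g(\pi)\sum_a\frac{P_i(a)P_j(a)}{\alpha P_i(a)+(1-\alpha)P_j(a)}.
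\]
The identity $(\alpha v+(1-\alpha)w)((1-\alpha)v+\alpha w)=vw+\alpha(1-\alpha)(v-w)^2$ shows that the sum is at most $1-\alpha(1-\alpha)\Delta_{ij}$. So $g(\pi^s)$ is a supermartingale, and its expected decrease is at least $\pi_i\alpha(1-\alpha)^2\Delta_{ij}$.

Give each date $s\ge t$ with a nondegenerate belief a label $(i,j,k)$. Here $(i,j)$ is the first pair that makes play $c$-informative, and $k\ge0$ is defined by $r/2<\pi_j/\pi_i\le r$ with $r=2^{-k}$. At such a date,
\[
\eps_s\le r/c,\qquad \tfrac12\le\alpha\le\tfrac23,\qquad \pi_i\ge1/K,\qquad\pi_j\ge r/(2K).
\]
By concavity, $\Delta_{ij}\ge c\hat D(r)/(2K)$. The corresponding $g$ therefore falls in expectation by at least $c_2\hat D(r)$, where $c_2=c/(36K^2)$. Hence the expected number of dates with label $(i,j,k)$ is at most
\[
\frac{\E g(\pi^t)}{c_2\hat D(r)}\le\frac{\min\{1,\E\eps_t/r\}}{c_2\hat D(r)}.
\]
At most $T$ of them lie in $[t,t+T-1]$. Multiplying by $r/c$ and summing over labels proves the lemma.
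\end{proof}

We now prove the first bound. Since $\hat D\le1$, the number of integers $1\le n\le T$ with $\hat D(2^{-k})\le1/n$ is at least half of $\min\{T,1/\hat D(2^{-k})\}$. By \eqref{eq:hat}, $\hat D(2^{-k})\le1/n$ implies both $n\le1/\lambda$ and $2^{-k}\le R(1/n)$. Exchanging the order of summation gives
\begin{equation}\label{eq:swap}
\sum_{k\ge0}2^{-k}\min\Big\{T,\frac1{\hat D(2^{-k})}\Big\}\le2\sum_{n\le\min\{T,1/\lambda\}}\ \sum_{k:\,2^{-k}\le R(1/n)}2^{-k}\le4\,G\big(\min\{T,1/\lambda\}\big).
\end{equation}
By Proposition~\ref{prop:eq}, $L_T\le2\sum_{s\le T}\E\eps_s$. The two lemmas, applied with $t=1$, yield the first bound.

For the second, note that $\E\eps_t$ is nonincreasing, because $\eps$ is concave in $\pi$. Put $y_t=t\,\E\eps_t$. Lemma~\ref{lem:count} with $T=t$, together with $\hat D(r)\ge r$, gives
\[
y_{2t}\le2C_1\sum_{k\ge0}\min\{2^{-k}t,\ 1,\ 2^ky_t/t\}\le2C_1\big(5+\log_2\max\{1,y_t\}\big).
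\]
Indeed, the terms with $2^k>t$ sum to at most $2$, and so do the terms with $2^ky_t\le t$. At most $1+\log_2\max\{1,y_t\}$ terms remain. Since $y_1\le1$, this recursion bounds $y_t$ along the powers of two by a constant that depends only on $C_1$. By monotonicity, twice that constant bounds every $y_t$. Finally, $\Pb[a_t\ne\omega]\le2y_t/t$. \qed

\subsection{Proof of Proposition \ref{prop:eff}}

Proposition~\ref{prop:upper} shows that (iii) implies (ii). Since an equilibrium exists, (ii) implies (i).

\emph{(i) implies (iii).} Take a profile with $L_\infty<\infty$, and fix a realization of the common randomization for which this remains true. Fix $i\ne j$. In state $i$, there are almost surely finitely many mistakes. So there is a finite history $h$ such that, with positive probability in state $i$, $h$ occurs and is followed by $i$ forever.

Consider the agent who moves after $h$ and $n-1$ further choices of $i$. Let $q_n$ and $p_n$ be the probabilities that she does not choose $i$ in states $i$ and $j$, respectively. Since $\prod_n(1-q_n)>0$, we have $q_n<1$ and $\sum_nq_n<\infty$. Since $q_n\ge R_{ij}(p_n)$, we also have $p_n<1$ and $p_n\to0$.

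Let $S_n=\prod_{m\le n}(1-p_m)>0$. The history $h$ has positive probability in state $j$, where every choice of $i$ is a mistake. Hence $\sum_nS_n<\infty$. Whenever $p_n\le1/2$, \eqref{eq:young} gives
\[
\int_{S_n}^{S_{n-1}}\frac{R_{ij}(r)}{r^2}\,dr\le\frac{R_{ij}(S_{n-1})}{S_{n-1}}\log\frac1{1-p_n}\le2p_n\frac{R_{ij}(S_{n-1})}{S_{n-1}}\le2(q_n+S_{n-1}).
\]
The right side is summable and $S_n\to0$. Therefore $\int_1^\infty R_{ij}(1/t)\,dt=\int_0^1R_{ij}(r)r^{-2}\,dr$ is finite. As $R_{ij}$ is monotone, finiteness of this integral for all pairs is equivalent to (iii).

\emph{(iii) is equivalent to (iv).} Write $H=H_{ij}$, and let $H^{-1}$ be its quantile function. By the Neyman--Pearson lemma,
\begin{equation}\label{eq:quantile}
R_{ij}(p)=\int_0^pH^{-1}(v)\,dv .
\end{equation}
Using $R_{ij}(1)=1$ and Tonelli's theorem,
\[
1+\int_0^1\frac{R_{ij}(r)}{r^2}\,dr=\int_0^1\frac{H^{-1}(v)}v\,dv=\int_0^\infty\log\frac1{H(y)}\,dy .
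\]
The distribution $H$ has mean one, so $H(1)>0$ and $1-H$ is integrable. For $y\ge1$, the last integrand is at most $(1-H(y))/H(1)$. Only the range $y\le1$ therefore matters for convergence.

Finally, let $K=2$. Private beliefs of at most $1/2$ arise where $f_1\le f_2$. Hence
\begin{equation}\label{eq:FH}
F(q)\le H_{12}\big(q/(1-q)\big)\le2F(q)\qquad\text{for }q\le\tfrac12 .
\end{equation}
Under symmetry $H_{12}=H_{21}$, so (iv) is equivalent to \eqref{eq:log}. \qed

\subsection{Proof of Proposition \ref{prop:lower}}

Put $\rho(r)=\uR(r)/r$, $q_0=\uR(1/2)\in(0,1/2]$, and $\beta(y)=F_i(\{f_i>yf_j\})$. A planner may ask agents to dissent when their signals strongly \emph{support} the herd. Our first lemma limits what can be learned in this way.

\begin{lem}\label{lem:J}
For $u\in(0,1]$ and $q\in[0,1]$,
\[
J(u,q)\equiv\int_0^u\min\{q,\beta(u/r)\}\,\frac{\rho(r)}r\,dr\le q+u .
\]
\end{lem}

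\begin{proof}
The range $u\rho(u)\le r\le u$ contributes at most $q\rho(u)\log(1/\rho(u))\le q$. It suffices to show that the integrand is at most one for $r<u\rho(u)$. Let $b=\beta(u/r)$. If $b<r$, this is clear, so suppose $b\ge r$. The event $\{f_i>(u/r)f_j\}$ has probability $b$ in state $i$ and at most $br/u$ in state $j$. Thus $R_{ji}(b)\le br/u$, and $\rho(b)\le r/u<\rho(u)$. It follows that $b<u$, and so $b\rho(r)\le b\rho(b)\le br/u\le r$.
\end{proof}

By averaging, it suffices to consider profiles without common randomization. At a history with positive probability, let $u\in(0,\infty)$ be its probability in state $j$ divided by its probability in state $i$. Put $q=1-P_i(i)$ and $p=1-P_j(i)$, so that $q\ge\uR(p)$. In state $i$, the expected one-period decrease of $\min\{1,u/r\}$ is
\[
\delta(r)=\min\Big\{1,\frac ur\Big\}-\sum_a\min\Big\{P_i(a),\frac urP_j(a)\Big\}=
\begin{cases}
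\sum_a\big(\frac urP_j(a)-P_i(a)\big)^+&\text{if }r\ge u,\\[2pt]
\sum_a\big(P_i(a)-\frac urP_j(a)\big)^+&\text{if }r<u.
\end{cases}
\]

\begin{lem}\label{lem:step}
$\displaystyle I\equiv\int_0^1\delta(r)\frac{\rho(r)}r\,dr\le\frac3{q_0}\big(q+u(1-p)\big)$.
\end{lem}

\begin{proof}
For $r\ge u$ we have $\delta(r)\le u/r$. For $r<u$ we have $\delta(r)\le\int(f_i-\frac urf_j)^+\le\beta(u/r)$. Hence $I\le1+J(u,1)\le3$ if $u\le1$, and $I\le J(1,1)\le2$ if $u>1$. This proves the claim if $q\ge q_0$. Otherwise $q<1/2$ and $p<1/2$, and the claim again follows if $u>1$. So let $q,p<1/2$ and $u\le1$. We split $I$ into four parts.
\begin{itemize}
\item \emph{$r\ge u$ and $a=i$.} The term is at most $q$ and vanishes for $r\ge2u$. It contributes at most $q$.
\item \emph{$r\ge u$ and $a\ne i$.} These terms sum to at most $up/r$. For $r\le p$ we have $p\rho(r)\le\uR(p)\le q$, so this range contributes at most $\int_u^\infty uq\,r^{-2}dr=q$. The range $r>p$ contributes at most $\int_p^\infty up\,r^{-2}dr\le u$.
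\item \emph{$r<u$ and $a=i$.} The term is at most $p$ and vanishes for $r\le u/2$. It contributes at most $p\rho(u)\le q+u$, by \eqref{eq:young}.
\item \emph{$r<u$ and $a\ne i$.} These terms sum to at most $\min\{q,\beta(u/r)\}$. They contribute at most $q+u$, by Lemma~\ref{lem:J}.
\end{itemize}
In total, $I\le4q+3u\le6\big(q+u(1-p)\big)$, and $6\le3/q_0$.
\end{proof}

Let $\Pb_i$ and $\E_i$ condition on state $i$, and define
\[
M=\sum_{t\le T}\big(\Pb_i[a_t\ne i]+\Pb_j[a_t=i]\big)=\sum_{t\le T}\E_i\big[q_t+u_t(1-p_t)\big].
\]
Then $L_T\ge\min\{\pi^1_i,\pi^1_j\}M$. For $r\le1$, let
\[
V(r)=\E_i\min\{1,u_{T+1}/r\}=\sum_h\min\{\Pb_i[h],\Pb_j[h]/r\},
\]
where $h$ ranges over histories of length $T$. For each $t\le T$ we have $V(r)\le\Pb_i[a_t\ne i]+\Pb_j[a_t=i]/r$. Averaging over $t$ gives $V(r)\le M/(Tr)$. Since $u_1=1$, summing Lemma~\ref{lem:step} over dates gives
\[
\int_0^1\big(1-V(r)\big)\frac{\rho(r)}r\,dr\le\frac{3M}{q_0}.
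\]
The integrand is nonnegative. Therefore
\[
\sum_{t=2}^T\uR(1/t)\le\int_{1/T}^1\frac{\rho(r)}r\,dr\le\frac{3M}{q_0}+\frac MT\int_{1/T}^1\frac{dr}{r^2}\le\frac{4M}{q_0}.
\]
For the first agent, either $p_1\ge1/2$ and $q_1\ge q_0$, or $1-p_1>1/2\ge q_0$. Hence $\uR(1)=1\le M/q_0$. Altogether $\sum_{t\le T}\uR(1/t)\le5M/q_0$, as required. \qed

\subsection{Proof of Proposition \ref{prop:noverify}}

Fix a belief with full support. Among the rules in which high types choose $\omega$, maximize
\[
\Pb[a=\omega]-\nu\sum_aP(a)\log\frac{P(a)}{\pi_a}.
\]
This is a continuous concave function of the probabilities $P_\omega(a)$, which range over a compact convex set. Its slope in $P(a)$ is infinite at zero, so a maximizer has $P(a)>0$ for both choices. The first-order condition says that low types maximize the expectation of \eqref{eq:payoff2}.

Consider any rule in which low types do so and high types choose $\omega$. If $b_a-b_{a'}\ge1$, all low types choose $a$, because their posteriors are interior. Then $P(a)\ge\pi_a$ and $b_a\le0\le b_{a'}$, a contradiction. So $|b_1-b_2|<1$, high types prefer $\omega$, and an equilibrium exists. Moreover, $b_1$ and $b_2$ have weakly opposite signs. With $B=e^{1/\nu}$, every equilibrium thus satisfies
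\begin{equation}\label{eq:match}
\pi_a/B\le P(a)\le B\pi_a .
\end{equation}

Let $i$ be a most likely state and $j$ the other one, so that $\pi_j=\eps\le1/2$. The probability of a mistake is at most $\eps+P(j)\le(1+B)\eps$. Put $q=P_i(j)$ and $p=P_j(j)$. The rule is a likelihood ratio test with a positive and finite cutoff, so $p=\hat D_{ij}(q)$ by the Neyman--Pearson lemma.

Suppose that $q<\eps/(2B)$. Since $P(j)=(1-\eps)q+\eps p$, \eqref{eq:match} gives $p>1/(2B)\ge2q$. By \eqref{eq:cs}, $\Delta_{ij}\ge1/(12B)$.

Suppose instead that $q\ge\eps/(2B)$. By concavity, $p\ge\hat D_{ij}(\eps)/(2B)$. Also $1-q\ge P(i)\ge1/(2B)$. The function $\hat D_{ij}(v)-v$ is concave and nonnegative on $[0,1]$, and its maximum is at least $\eta$. Hence $p-q\ge\eta\min\{q,1-q\}\ge\eta q/(2B)$, which implies $p-q\ge\eta p/(3B)$. By \eqref{eq:cs},
\[
\Delta_{ij}\ge\frac{\eta^2p}{18B^2}\ge\frac{\eta^2}{36B^3}\hat D_{ij}(\eps).
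\]

In both cases, play is $c$-informative with $c=\eta^2/(36B^3)$. Lemma~\ref{lem:count} and the argument following it now apply, with $(1+B)\eps$ in place of $2\eps$. \qed

\subsection{Proof of Corollary \ref{cor:subsidy}}

The second claim follows from Proposition~\ref{prop:eff}. For the first, offer nothing before some date $t_0$. From $t_0$ on, select at each belief an equilibrium rule from Proposition~\ref{prop:noverify}, and offer $|b_1-b_2|<1$ for the choice with the larger $b_a$. That rule is then optimal for the agent.

We keep the notation of the last proof. If $j$ is subsidized, the expected payment is at most $P(j)\le B\eps$. If $i$ is subsidized, $j$ is chosen only where $\eps f_j>(1-\eps)f_i$. Then $\eps/B\le P(j)\le2\eps p$, so this set has probability at least $1/(2B)$ in state $j$. Since $f_j/f_i$ is almost surely finite, this forces $\eps\ge\bar\eps$ for some fixed $\bar\eps>0$, and the payment is at most $\eps/\bar\eps$.

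Thus expected payments and expected mistakes from $t_0$ on are both bounded by a constant times $\sum_{s\ge t_0}\E\eps_s$. By Lemma~\ref{lem:count}, they are at most a constant times
\[
\sum_{k\ge0}\frac{2^{-k}}{\hat D(2^{-k})}\min\{1,2^k\E\eps_{t_0}\}.
\]
The series $\sum_k2^{-k}/\hat D(2^{-k})$ converges by \eqref{eq:swap} and Proposition~\ref{prop:eff}, so learning is efficient. Condition (iv) also implies $H_{12}(y)>0$ and $H_{21}(y)>0$ for all $y>0$, so private beliefs are unbounded. For two states and unbounded private beliefs, \citet{ss} prove that the public belief without subsidies converges almost surely to the true state. Hence $\E\eps_{t_0}\to0$ as $t_0\to\infty$, and expected payments tend to zero by dominated convergence. \qed

\begin{thebibliography}{}

\bibitem[Arieli et~al.(2025)]{arieli}
Arieli, I., Babichenko, Y., M\"uller, S., Pourbabaee, F., and Tamuz, O. (2025). The hazards and benefits of condescension in social learning. \emph{Theoretical Economics}, 20. arXiv:2301.11237.

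\bibitem[Avery and Chevalier(1999)]{avery}
Avery, C. and Chevalier, J. (1999). Herding over the career. \emph{Economics Letters}, 63:327--333.

\bibitem[Banerjee(1992)]{banerjee}
Banerjee, A. (1992). A simple model of herd behavior. \emph{Quarterly Journal of Economics}, 107:797--817.

\bibitem[Bikhchandani et~al.(1992)]{bhw}
Bikhchandani, S., Hirshleifer, D., and Welch, I. (1992). A theory of fads, fashion, custom, and cultural change as informational cascades. \emph{Journal of Political Economy}, 100:992--1026.

\bibitem[Brandl et~al.(2026)]{bhj}
Brandl, F., Huang, W., and Jain, A. (2026). On the inefficiency of social learning. arXiv:2602.08812.

\bibitem[Eisenberg and Gale(1959)]{eg}
Eisenberg, E. and Gale, D. (1959). Consensus of subjective probabilities: The pari-mutuel method. \emph{Annals of Mathematical Statistics}, 30:165--168.

\bibitem[Hann-Caruthers et~al.(2018)]{hmt}
Hann-Caruthers, W., Martynov, V., and Tamuz, O. (2018). The speed of sequential asymptotic learning. \emph{Journal of Economic Theory}, 173:383--409.

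\bibitem[Lai and Robbins(1985)]{lr}
Lai, T.~L. and Robbins, H. (1985). Asymptotically efficient adaptive allocation rules. \emph{Advances in Applied Mathematics}, 6:4--22.

\bibitem[Laster et~al.(1999)]{laster}
Laster, D., Bennett, P., and Geoum, I.~S. (1999). Rational bias in macroeconomic forecasts. \emph{Quarterly Journal of Economics}, 114:293--318.

\bibitem[Levy(2004)]{levy}
Levy, G. (2004). Anti-herding and strategic consultation. \emph{European Economic Review}, 48:503--525.

\bibitem[Mann and Helbing(2017)]{mann}
Mann, R. and Helbing, D. (2017). Optimal incentives for collective intelligence. \emph{Proceedings of the National Academy of Sciences}, 114:5077--5082.

\bibitem[Ottaviani and S{\o}rensen(2006a)]{osa}
Ottaviani, M. and S{\o}rensen, P.~N. (2006a). Professional advice. \emph{Journal of Economic Theory}, 126:120--142.

\bibitem[Ottaviani and S{\o}rensen(2006b)]{osb}
Ottaviani, M. and S{\o}rensen, P.~N. (2006b). The strategy of professional forecasting. \emph{Journal of Financial Economics}, 81:441--466.

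\bibitem[Peres et~al.(2020)]{peres}
Peres, Y., R\'acz, M., Sly, A., and Stuhl, I. (2020). How fragile are information cascades? \emph{Annals of Applied Probability}, 30. arXiv:1711.04024.

\bibitem[Rosenberg and Vieille(2017)]{rvwp}
Rosenberg, D. and Vieille, N. (2017). On the efficiency of social learning. Working paper, HEC Paris.

\bibitem[Rosenberg and Vieille(2019)]{rv}
Rosenberg, D. and Vieille, N. (2019). On the efficiency of social learning. \emph{Econometrica}, 87:2141--2168.

\bibitem[Russo and Van~Roy(2016)]{russo}
Russo, D. and Van~Roy, B. (2016). An information-theoretic analysis of Thompson sampling. \emph{Journal of Machine Learning Research}, 17(68):1--30.

\bibitem[Scharfstein and Stein(1990)]{scharfstein}
Scharfstein, D. and Stein, J. (1990). Herd behavior and investment. \emph{American Economic Review}, 80:465--479.

\bibitem[Sisak and Denter(2024)]{sd}
Sisak, D. and Denter, P. (2024). Truth, lies, and social ties: When image concerns fuel fake news. arXiv:2410.19557.

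\bibitem[Smith and S{\o}rensen(2000)]{ss}
Smith, L. and S{\o}rensen, P.~N. (2000). Pathological outcomes of observational learning. \emph{Econometrica}, 68:371--398.

\bibitem[Smith et~al.(2021)]{sst}
Smith, L., S{\o}rensen, P.~N., and Tian, J. (2021). Informational herding, optimal experimentation, and contrarianism. \emph{Review of Economic Studies}, 88:2527--2554.

\end{thebibliography}
\end{document}
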